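# A short proof of the exponential law scaled by the potential well

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abadi, Amorim and Gallo gave pointwise exponential approximations for hitting and return times of words in $\phi$- and $\psi$-mixing processes. We give a short, self-contained proof. A symmetry argument shows that the hazard rate of the hitting time is almost constant at all times after the first possible return. Every case of the theorem then follows by one integration. We also correct two points in the printed statement, and prove the authors' conjecture that the potential well is uniformly positive under $\phi$-mixing.

## 1. The theorem

Let $\mathcal A$ be a countable alphabet and $\sigma$ the shift on $\mathcal A^{\mathbb N}$. Let $\mu$ be a $\sigma$-invariant probability measure that is not a point mass. Write $\mathcal F_i^j$ for the $\sigma$-algebra of the coordinates $i,\dots,j$. For $g\ge0$ put
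$$
\phi(g)=\sup|\mu(B\mid E)-\mu(B)|,\qquad \psi(g)=\sup\left|\frac{\mu(B\mid E)}{\mu(B)}-1\right|,
$$
with suprema over $i\ge0$ and sets $E\in\mathcal F_0^i$, $B\in\mathcal F_{i+g}^\infty$ of positive measure. Both sequences are nonincreasing, and $\phi\le\psi$. The measure is $\phi$-mixing or $\psi$-mixing if the corresponding sequence tends to $0$.

Fix a word $A$ of length $n$, identified with its cylinder, with $a=\mu(A)>0$. Write $\mu_A=\mu(\,\cdot\mid A)$. Let $T(x)=\inf\{j\ge1:\sigma^jx\in A\}$, and for real $t\ge0$ put
$$
G(t)=\mu(T>t),\qquad H(t)=\mu_A(T>t).
$$
Define
$$
\tau=\min\{j:\mu_A(T=j)>0\},\qquad \rho=H(\tau),\qquad n_A=\min\{j>\tau:\mu_A(T=j)>0\}.
$$
Thus $\tau$ is the first possible return, $\rho$ is the *potential well*, and $n_A$ is the first possible return among points that escape at time $\tau$. Mixing gives $\rho>0$, since otherwise $\mu_A(\sigma^{-m\tau}A)=1$ for all $m$. Hence $n_A$ is well defined.

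Let $A^{(w)}$ be the suffix of $A$ of length $w$. It is $A$ itself if $w\ge n$, and the empty word if $w\le0$. Under $\psi$-mixing let $g_0=\min\{g\ge1:\psi(g)<\infty\}-1$. The error terms of [1] are
$$
\epsilon_\psi=n\,\mu(A^{(n_A-g_0)})+\psi(n),\qquad
\epsilon_\phi=\min_{1\le w\le n_A}\left\{(n+\tau)\mu(A^{(w)})+\phi(n_A-w)\right\}.
$$

**Theorem 1.** *Assume one of the following:*

- *$\mu$ is $\psi$-mixing, $\epsilon=\epsilon_\psi$ and $M=1+\psi(g_0+1)$;*
- *$\mu$ is $\phi$-mixing, $\epsilon=\max\{\epsilon_\phi,\,n_Aa\}$ and $M=1$.*

*Then for every $n\ge1$ and every word $A$ of length $n$ and positive measure,*
$$
|G(t)-e^{-\rho at}|\le
\begin{cases}
C_1(\tau a+\epsilon at),& at\le1/2,\\
C_2\,\epsilon at\,e^{-(\rho-C_3\epsilon)at},& at>1/2,
\end{cases}\tag{1}
$$
*for all $t\ge0$, and*
$$
|H(t)-\rho e^{-\rho a(t-\tau)}|\le
\begin{cases}
C_4\,\epsilon,& at\le1/2,\\
C_5\,\epsilon at\,e^{-(\rho-C_3\epsilon)at},& at>1/2,
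\end{cases}\tag{2}
$$
*for all $t\ge\tau$. One can take $(C_1,\dots,C_5)=M\cdot(52,67,52,80,167)$.*

### Relation to the printed statement

This is Theorem 1 of Abadi, Amorim and Gallo [1], without their restrictions $n\ge n_0$ and $\sup_A\tau a\to0$. It differs from the printed text in two further places. Both changes are necessary, as Section 6 proves.

1. We use the definition of $n_A$ given in words in [1, §3.1]. The formula displayed there can give a different number, and with that number the theorem is false.
2. The term $n_Aa$ in the $\phi$-mixing case is absent from [1]. It changes nothing when $n_A\le n+\tau$, for example when all words have positive measure. In general the printed statement is false without it. For every measure for which the printed statement is true, $n_Aa=O(\epsilon_\phi)$, so Theorem 1 contains that statement.

### Previous proofs

Galves and Schmitt [4] obtained an exponential approximation for all words under $\psi$-mixing. Abadi [3] obtained errors that decay in $t$. Abadi and Vergne [2] treated return times with the parameter $\rho$. The paper [1] corrected their small-time bound and added hitting times, $\psi$-mixing and countable alphabets. Its proof, which follows [2], is the only one I know.

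That proof bounds $|H-\rho G|$ by $O(\epsilon)$ and divides by $G$, which works for $at\le1/2$. Larger times are cut into blocks of length $1/(2a)$, and the errors are propagated from block to block. This is done separately for hitting and return times and for the two mixing conditions. It uses five lemmas and three propositions, and two parts of the $\phi$-mixing case are quoted from [2]. Haydn and Yang [7] also iterate over blocks to obtain escape rates.

### What is new

The proof below controls the ratio $H/G$ at all times at once. It has no blocks of length $1/(2a)$, no separate argument for large times or for return times, and no combinatorics of overlaps. The two mixing conditions differ only in the choice of two parameters.

It also proves more. If $52M\epsilon\le\rho$, it gives the local estimate
$$
\big|\mu(T=k+1\mid T>k)-\rho a\big|\le52M\epsilon a\qquad\text{for every integer }k\ge\tau .
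$$

The new step is the symmetry argument in Lemma 2. That lemma is a stability result for the lack-of-memory property, a classical theme [9]. The other ingredients are known and are reproved here. The identity linking $G$ and $H$ goes back to Kac [8] and is used in [5, 6]. The use of gaps and suffixes follows [1, 2].

Sections 2–4 contain the whole proof. The only outside fact used is that mixing implies ergodicity, so that $T<\infty$ almost surely.

## 2. Approximate lack of memory fixes the hazard rate

For an integer $k\ge0$ we have $\{T>k+1\}=\sigma^{-1}(A^c\cap\{T>k\})$. By stationarity,
$$
G(k)-G(k+1)=aH(k).
$$
Since $G(k)\to0$, the function
$$
F(t):=a\int_t^\infty H(s)\,ds=1-a\int_0^tH(s)\,ds
$$
is the linear interpolation of $G$ between integers. In particular,
$$
0\le G(t)-F(t)\le aH(t),\qquad F(\tau)=1-\tau a\ge0.\tag{3}
$$
Put $h=H/F$. Then $ah=-F'/F$ is the hazard rate of $F$.

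**Lemma 2.** *Suppose that $H>0$ and that, for some $\delta<1/2$,*
$$
\left|\frac{H(t+s)}{H(t)}-\frac{H(u+s)}{H(u)}\right|\le\delta\qquad(t,u\ge\tau,\ s\ge0).\tag{4}
$$
*Then $\displaystyle\frac{h(t)}{h(u)}\le\frac{1+2\delta}{1-2\delta}$ for all $t,u\ge\tau$.*

*Proof.* The ratio
$$
\frac{F(t+s)}{F(t)}=\int_t^\infty\frac{H(v+s)}{H(v)}\cdot\frac{aH(v)}{F(t)}\,dv
$$
is an average of the ratios in (4). Therefore
$$
\left|\frac{F(t+s)}{F(t)}-\frac{H(u+s)}{H(u)}\right|\le\delta .
$$
Integrate over $s\ge0$ against the probability density $aH(t+s)/F(t)$. Since $\int_t^\infty aHF=F(t)^2/2$, we obtain
$$
\left|\frac12-\frac{S}{F(t)H(u)}\right|\le\delta,\qquad\text{where}\quad S=a\int_0^\infty H(t+s)H(u+s)\,ds .
$$
But $S$ is symmetric in $t$ and $u$, so $S/(F(u)H(t))$ is also within $\delta$ of $1/2$. The quotient of these two numbers is $h(t)/h(u)$. ∎

## 3. The hazard rate under mixing

**Proposition 3.** *Let $\mu$ be $\phi$-mixing, let $g\ge0$ be an integer, and put $\ell=n+g$. Suppose that*
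$$
\tau a\le\kappa,\qquad \ell a+\phi(g)\le\kappa,\qquad \mu_A(\tau<T\le\tau+\ell)\le\kappa.\tag{5}
$$
*If $26\kappa\le\rho$, then $|h(t)-\rho|\le26\kappa$ for all $t\ge\tau$.*

*Proof.* Put $\theta=\kappa/\rho$, so that $\kappa\le\theta\le1/26$. Let
$$
V_{t,s}=\bigcup_{t+\ell<j\le t+s}\sigma^{-j}A .
$$
This event depends on the coordinates after $\lfloor t\rfloor+\ell$, while $A\cap\{T>t\}$ depends on those before $\lfloor t\rfloor+n$. Hence
$$
\big|\mu_A(\{T>t\}\cap V_{t,s})-H(t)\mu(V_{t,s})\big|\le\phi(g)H(t).\tag{6}
$$

*Step 1: little mass is lost during a gap.* We claim that
$$
H(t+\ell)\ge(1-2\theta)H(t)\qquad(t\ge\tau).\tag{7}
$$
Taking $s=2\ell$ in (6) and using $\mu(V_{t,2\ell})\le\ell a$ gives
$$
H(t+\ell)-H(t+2\ell)\le\kappa H(t).\tag{8}
$$
For $\tau\le t\le\tau+\ell$, (5) and (8) yield
$$
H(t+\ell)\ge H(\tau+2\ell)\ge\rho-2\kappa\ge(1-2\theta)H(t).
$$
If (7) holds at $t$, then $H(t)\le2H(t+\ell)$, so (8) gives (7) at $t+\ell$. This proves (7), and also $H>0$.

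*Step 2: lack of memory.* The event $\{t<T\le t+s\}$ contains $\{T>t\}\cap V_{t,s}$, and the difference lies in $\{t<T\le t+\ell\}$. By (6) and (7),
$$
\mu(V_{t,s})-\phi(g)\le1-\frac{H(t+s)}{H(t)}\le\mu(V_{t,s})+\phi(g)+2\theta .
$$
For fixed $s$, the number of integers in $(t+\ell,t+s]$ varies by at most one as $t$ varies. By stationarity, $\mu(V_{t,s})$ varies by at most $a$. Since $a+2\phi(g)\le2\theta$, condition (4) holds with $\delta=4\theta$.

*Step 3: comparison with time $\tau$.* By (3), $h(\tau)=\rho/(1-\tau a)$ lies between $\rho$ and $\rho/(1-\theta)$. Lemma 2, applied to $(t,\tau)$ and to $(\tau,t)$, gives
$$
1-16\theta\le\frac{1-8\theta}{1+8\theta}\le\frac{h(t)}{\rho}\le\frac{1+8\theta}{(1-8\theta)(1-\theta)}\le1+\frac{17\theta}{1-9\theta}\le1+26\theta .
$$
Multiply by $\rho$. ∎

## 4. Proof of Theorem 1

### Condition (5) holds with $\kappa=2M\epsilon$

Given $w$ and $\ell$, let $W$ be the event that $A^{(w)}$ occurs ending at coordinate $j+n-1$ for some $j$ with $n_A\le j\le\tau+\ell$. By the definition of $n_A$, we have $\mu_A(\tau<T\le\tau+\ell)\le\mu_A(W)$. Moreover,
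$$
W\in\mathcal F_{n+n_A-w}^\infty,\qquad \mu(W)\le(\tau+\ell+1-n_A)^+\,\mu(A^{(w)}).
$$

*Under $\phi$-mixing,* let $w$ attain the minimum in $\epsilon_\phi$, and take $g=n_A-w$. Then
$$
\mu_A(W)\le(n+\tau)\mu(A^{(w)})+\phi(g)=\epsilon_\phi .
$$
Since $a\le\mu(A^{(w)})$, also $\tau a\le\epsilon_\phi$ and $\ell a+\phi(g)\le\epsilon_\phi+n_Aa\le2\epsilon$.

*Under $\psi$-mixing,* take $w=n_A-g_0$ and $g=n$. Then
$$
\mu_A(W)\le M\mu(W)\le2Mn\,\mu(A^{(w)})\le2M\epsilon,
$$
and $\ell a+\phi(g)\le2na+\psi(n)\le2\epsilon$. If $\psi(n)<1$, then $\mu_A(\sigma^{-2n}A)>0$, so $\tau a\le2na\le2\epsilon$. Otherwise $\tau a\le1\le\epsilon$ by (3).

### Integration

Put $\eta=26\kappa=52M\epsilon$ and $K=\min\{1,\ 1.04\,e^{-(\rho-\eta)at}\}$. We show that
$$
|G(t)-e^{-\rho at}|\le(3\tau a+\eta at)K\qquad(t\ge0),\tag{9}
$$
$$
|H(t)-\rho e^{-\rho a(t-\tau)}|\le(\tau a+\eta+\eta at)K\qquad(t\ge\tau).\tag{10}
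$$
These give (1) and (2) with the stated constants, because $\tau a\le2M\epsilon$ and, in the second range, $1<2at$.

If $\eta>\rho$, then $K=1$ and both bounds are trivial. Indeed, $G(t)\ge1-a\int_0^tH$, so both terms on the left of (9) lie in $[1-\tau a-\rho at,\,1]$. Both terms on the left of (10) lie in $[0,\rho]$.

Now let $\eta\le\rho$, so that $e^{\tau a}\le e^{1/26}<1.04$. For $t<\tau$ we have $K=1$, and both terms on the left of (9) lie in $[1-\tau a,1]$.

For $t\ge\tau$ put $x=a(t-\tau)$, and note that $e^{-(\rho-\eta)x}\le K$. We have
$$
F(t)=(1-\tau a)\exp\Big(-a\int_\tau^th\Big),
$$
and $|h-\rho|\le\eta$ by Proposition 3. Hence $F(t)\le K$ and, by the mean value theorem,
$$
|F(t)-(1-\tau a)e^{-\rho x}|\le\eta xK .
$$
Both $1$ and $e^{-\rho a\tau}$ are within $\tau a$ of $1-\tau a$. So $F(t)$ is within $(\tau a+\eta x)K$ of both $e^{-\rho x}$ and $e^{-\rho at}$. Finally,
$$
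|H(t)-\rho F(t)|\le\eta K,\qquad |G(t)-F(t)|\le aH(t)\le2aK\le2\tau aK .
$$
This proves (9) and (10), and with them Theorem 1. ∎

## 5. Two complements

### Uniform positivity of the potential well

Theorem 2(b) of [1] bounds $\rho$ away from zero for long words, under $\psi$-mixing or when $\sum_g\phi(g)<\infty$. The authors conjecture that summability can be dropped. The next bound confirms this, for words of every length. Let $\lambda=\max_{b\in\mathcal A}\mu(b)<1$.

**Proposition 4.** *For every word $A$ of positive measure and every $m\ge1$,*
$$
\rho\ge\frac{1-\lambda-\phi(m)}{m}.
$$
*In particular, $\inf_A\rho>0$ if $\mu$ is $\phi$-mixing.*

*Proof.* A point of $A\setminus\sigma^{-m\tau}A$ lies in $\sigma^{-j\tau}(A\setminus\sigma^{-\tau}A)$ for some $0\le j<m$. Each of these $m$ sets has measure $\rho a$, so $\mu_A(\sigma^{-m\tau}A)\ge1-m\rho$. On the other hand, $\sigma^{-m\tau}A$ prescribes the symbol at coordinate $n-1+m\tau$. Hence $\mu_A(\sigma^{-m\tau}A)\le\lambda+\phi(m)$. ∎

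### The numerical constants

Remark 4 of [1] lists the constants $(9,143,61,14,170)$ under $\phi$-mixing, and
$$(8M+9,\ 194M+206,\ 66M+89,\ 12M+15,\ 197M+220)$$
under $\psi$-mixing. Our $C_2,C_3,C_5$ are already smaller. One can also take $C_1=6M$ and $C_4=11M$, which improves all five.

To see this, use (5) and (6) at time $\tau$. Neither needs $\kappa$ to be small. They give
$$
-\kappa-\phi(g)\le H(\tau+s)-\rho\big(1-\mu(V_{\tau,s})\big)\le\phi(g).
$$
By a union bound and (3),
$$
0\le1-\mu(V_{\tau,s})-F(\tau+s)\le(\tau+\ell+1)a.
$$
Thus $|H-\rho F|\le3\kappa$ on $[\tau,\infty)$. Integrating $F'+\rho aF=-a(H-\rho F)$ gives $|F(t)-(1-\tau a)e^{-\rho x}|\le3\kappa x$. As in Section 4, the left sides of (1) and (2) are then at most $2\tau a+3\kappa at$ and $4\kappa+3\kappa at$ respectively. Now put $\kappa=2M\epsilon$ and use $at\le1/2$.

## 6. Why the two corrections are necessary

### The formula for $n_A$

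Let $q=\lfloor n/\tau\rfloor$. The formula displayed in [1, §3.1] takes $n_A$ to be the least $j\in(q\tau,n)$ with $\mu_A(\sigma^{-j}A)>0$, when there is one. This can miss an earlier return.

Take fair coin tossing and $A=0^m10^{2m-2}10^m$ with $m\ge3$. Then $n=4m$, and $A$ overlaps itself exactly at the shifts $2m-1$ and $3m,\dots,4m-1$. So $\tau=2m-1$, and the formula gives $4m-1$.

However, a return at time $3m$ excludes one at time $\tau$, because $3m-\tau<\tau$. Hence $\mu_A(T=3m)=2^{-3m}$, and $n_A=3m$. Between $t=3m-1$ and $t=3m$, the function $H$ drops by $2^{-3m}$, while its approximation in (2) changes by at most $2^{-4m}$. With $4m-1$ in place of $n_A$, both error terms would be $O(m2^{-4m})$, so (2) would fail.

### The term $n_Aa$ loses nothing

If $n_A\le n+\tau$, then $n_Aa\le\epsilon_\phi$. This holds when all words have positive measure. In that case $\tau\le n$, and for a suitable symbol $c$ the word $AcA$ has no occurrence of $A$ at position $\tau$. So $n_A\le n+1$.

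In general, let $\mu$ be $\phi$-mixing with $\sup_A\tau a\to0$, as in [1]. Suppose that (2) holds for long words with $\epsilon_\phi$ in place of $\epsilon$, for some constants. We claim that then
$$
n_Aa=O(\epsilon_\phi)\quad\text{uniformly over long words.}\tag{11}
$$
Put $d=n_A-1-\tau$. Since $H=\rho$ on $[\tau,\tau+d]$ and $a\int_0^\infty H=1$, we have $\rho ad\le1$. For long words $\tau a\le1/4$, so $t=\tau+\rho d/4$ satisfies $at\le1/2$ and $H(t)=\rho$. Then (2) gives
$$
C_4\epsilon_\phi\ge\rho\big(1-e^{-\rho^2ad/4}\big)\ge\rho^3ad/8 .
$$
Since $(\tau+1)a\le\epsilon_\phi$, Proposition 4 yields (11). Thus Theorem 1 implies the printed statement for every measure for which that statement is true.

### The term $n_Aa$ cannot be omitted

We construct a measure that satisfies the hypotheses of [1] and violates (11). Let $(U_i)_{i\in\mathbb Z}$ be i.i.d., with
$$
P(U_i=k)=p_k=4^{-k^2-k}\quad(k\ge1),
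$$
and the remaining mass $p_0>1/2$ at $0$. Put $X_i=k\ge1$ if $U_i=k$ and $U_{i-j}\ne k$ for all $1\le j<4^k$ with $j\ne k$. Otherwise put $X_i=0$. Let $\mu$ be the law of $(X_i)_{i\ge0}$.

*The hypotheses hold.* Resampling $(U_i)_{i\le0}$ can change $(X_i)_{i\ge g}$, for $g\ge1$, only if $U_i=k$ for some $k\ge1$ and some $g\le i<4^k$. This event is independent of $(U_i)_{i\le0}$, so
$$
\phi(g)\le\sum_{k\ge1}p_k(4^k-g)^+=O(g^{-2}).
$$
If a word has $\tau>n$, then $\mu_A(\sigma^{-(\tau-1)}A)=0$, which forces $a\le\phi(\tau-n)$. So every word satisfies $\tau a\le na+O(\sqrt a)$. Looking only at every $m$-th symbol gives $a\le(\lambda+\phi(m))^{\lfloor n/m\rfloor}$. Fixing $m$ large, we get $\sup_A\tau a\to0$.

*Condition (11) fails.* Let $A$ consist of $k-1$ zeros followed by the symbol $k$. Two occurrences of the symbol $k$ can be at distance $k$, at distance $4^k$, and at no other distance below $4^k$. So $n=\tau=k$ and $n_A=4^k$. Also
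$$
a\ge p_0^{k-1}p_k(1-4^kp_k)\ge2^{-k}p_k,\qquad
\phi(4^k-1)\le p_k+\sum_{j>k}4^{-j^2}\le2p_k .
$$
Taking $w=1$ gives $\epsilon_\phi\le(2k+2)p_k$, whereas $n_Aa\ge2^kp_k$. This contradicts (11).

The step of [1] that fails here is the inequality $\phi(n)\le\epsilon_\phi$, used in its Propositions 2 and 3. An alternative repair is therefore $\epsilon=\epsilon_\phi+\phi(n)$. Our proof gives that version too, with the same constants: take $g=\min\{n_A-w,\,n\}$ in Section 4.
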